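\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{situation}[Thm]{Situation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
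\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ima}{Im}

\title{Lengths of extremal rays and minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We sharpen the bound $\dim X+1$ in the cone theorem for varieties with tame LCIQ singularities, in any characteristic. If $(X,\Delta)$ is log canonical and $X$ is LCI or log terminal, a negative extremal ray has length at most $d+1-a$, where $d$ is its fiber dimension and $a$ is the minimal log discrepancy along its locus. This bound is sharp, and it extends the Ionescu--Wi\'sniewski inequality. It comes from a version of Mori's deformation estimate that holds for curves inside the singular locus. In characteristic $0$ we also prove the bound for all log canonical threefold pairs.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$, and $X$ is a normal projective variety of dimension $n$ over $k$.

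Let $R$ be a $(K_X+\Delta)$-negative extremal ray of $\NE(X)$. Its \emph{length} $\ell(R)$ is the least $-(K_X+\Delta)$-degree of a rational curve in $R$. Its \emph{locus} $E(R)$ is the union of the curves in $R$. Its \emph{fiber dimension} $d(R)$ is the largest dimension of a subvariety all of whose curves lie in $R$. When $R$ can be contracted, $E(R)$ is the exceptional locus and $d(R)$ is the largest dimension of a fiber. On a smooth variety, Mori's bound $\ell(R)\leq n+1$ \cite{mo82} has the following refinement.

\begin{Thm}[Ionescu \cite{io86}, Wi\'sniewski \cite{wi91}]\label{IW}
If $X$ is a complex projective manifold and $R$ is a $K_X$-negative extremal ray, then
\[ \ell(R)\leq d(R)+1-\codim E(R). \]
\end{Thm}

Both bounds rest on the estimate
\begin{equation}\label{mori}
\dim_{[f]}\Mor(C,X)\geq -K_X\cdot C+n-ng
\end{equation}
for a map $f$ from a curve of genus $g$. Koll\'ar \cite{ko92} proved \eqref{mori} for LCI varieties, provided that $f(C)$ meets the smooth locus, and deduced a cone theorem for LCIQ varieties with the bound $2n$. Using twisted stable maps, Chen and Tseng \cite[Theorem 1.4]{ct05} obtained the bound $n+1$ for tame LCIQ varieties. Both cone theorems leave out the rays that come from the singular locus. For curves contained in the singular locus, \eqref{mori} is false (Example \ref{sharp}).

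The optimal constant $n+1$ in bend-and-break was found by Jovinelly, Lehmann and Riedl \cite{jlr25}. In characteristic $0$ it improves Kawamata's bound \cite{ka91} to $\ell(R)\leq d+1$ for all log canonical pairs, where $d$ is the dimension of any positive-dimensional component of a fiber. The inequality is strict for birational rays of klt pairs \cite[Corollary 2.3]{fjlr26}. These bounds have no counterpart of the last term in Theorem \ref{IW}, and that theorem itself fails for flips of terminal threefolds. Shokurov \cite{sh02} conjectured inequalities for birational contractions in which the codimension is replaced by a minimal log discrepancy.

We prove such an inequality for LCIQ varieties. The first step is to find the correct form of \eqref{mori}: one of the two occurrences of $n$ is really a minimal log discrepancy.

\begin{Thm}[see Theorem \ref{def}]\label{A}
Let $X$ be LCI and let $\Delta$ be an effective $\QQ$-Cartier $\QQ$-divisor. Let $f:C\to X$ be any morphism from a smooth projective curve of genus $g$. For every point $x\in f(C)$ at which $(X,\Delta)$ is log canonical,
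\[ \dim_{[f]}\Mor(C,X)\geq -(K_X+\Delta)\cdot C+\mld(x;X,\Delta)-ng. \]
\end{Thm}

Here $f(C)$ may lie in the singular locus or in the support of $\Delta$. A version for twisted curves gives our main result. We write $\mld(R)$ for the minimal log discrepancy of $(X,\Delta)$ along $E(R)$; see Definition \ref{mlddef}.

\begin{Thm}[=Theorems \ref{cone} and \ref{length}]\label{B}
Let $X$ have tame LCIQ singularities and let $\Delta$ be an effective $\QQ$-Cartier $\QQ$-divisor. Put $\NE(X)_{\Nlc}=\Ima[\NE(\Nlc(X,\Delta))\to\NE(X)]$. Let $\mR$ be the set of $(K_X+\Delta)$-negative extremal rays not contained in $\NE(X)_{\Nlc}$.
\begin{enumerate}
\item The set $\mR$ is countable, each $R\in\mR$ has $\ell(R)\leq n+1$, and
\[ \NE(X)=\NE(X)_{K_X+\Delta\geq0}+\NE(X)_{\Nlc}+\sum_{R\in\mR}R. \]
\item Let $R\in\mR$. Assume that $(X,\Delta)$ is log canonical along $E(R)$, and that $X$ is log terminal at the stacky points of $E(R)$. Then
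\begin{equation}\label{main}
\ell(R)\leq d(R)+1-\mld(R).
\end{equation}
\end{enumerate}
\end{Thm}

The point of the theorem is (2). Part (1) is known in characteristic $0$, and in positive characteristic it supplies the rays to which (2) applies. The condition on stacky points is empty if $X$ is LCI. It holds for tame quotient singularities and, in characteristic $0$, for every klt $X$. It can be dropped for the rays considered in \cite{ct05} (Remark \ref{drop}).

If $X$ is smooth and $\Delta=0$, then $\mld(R)=\codim E(R)$, and \eqref{main} is Theorem \ref{IW}. Equality occurs for every value of $d(R)$ and a dense set of values of $\mld(R)$ (Example \ref{sharp}). As an illustration, take $p=0$ and $\Delta=0$. A birational ray on a canonical LCIQ variety has $\ell(R)\leq d(R)\leq n-1$. A small ray on a terminal LCIQ variety has $\ell(R)<d(R)\leq n-2$. A small ray on a terminal LCI variety has $\ell(R)\leq d(R)-1$. Theorem \ref{fiber} gives versions of \eqref{main} for each fiber of a contraction and, on LCI varieties, at a given point of a fiber.

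In two cases the minimal model program removes the LCIQ hypothesis. The first of them refines the bound $4$ for threefold pairs in \cite[Theorem 1.6]{ct05}.

\begin{Thm}[=Theorem \ref{three}]\label{C}
Let $p=0$, let $(X,\Delta)$ be a projective log canonical pair with $\Delta$ a $\QQ$-divisor, and let $R$ be a $(K_X+\Delta)$-negative extremal ray. If $n=3$, or if $d(R)=1$, then \eqref{main} holds.
\end{Thm}

We expect \eqref{main} to hold for all log canonical pairs. We do not prove this.

The idea behind Theorem \ref{A} is as follows. We embed $X$ in a smooth space along $f$ and let the deformations of $f$ acquire a pole at one point of $C$. The polar parts then define a degeneration whose base is $\Mor(C,X)$ and whose fiber lies in a jet scheme of $X$ at $x$. An upper bound for the dimension of the jet scheme thus gives a lower bound for that of $\Mor(C,X)$. The relation between jet schemes and minimal log discrepancies is due to Ein, Musta\c{t}\u{a} and Yasuda \cite{emy03,em04}, and to Ishii--Reguera \cite{ir17} and Zhu \cite{zh17} in positive characteristic. Its equivariant form is due to Denef--Loeser \cite{dl02} and Nakamura--Shibata \cite{ns22}. Section 2 adapts their arguments. Orbifold rational curves were used to bound minimal log discrepancies of cone singularities by Li and Zhou \cite{lz25}.

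\subsection{Setting}
\begin{Def}\label{lciq}
We say that $X$ has \emph{tame LCIQ singularities} if it is the coarse moduli space of a proper, normal, tame, LCI Deligne--Mumford stack $\mX$ such that $\mX\to X$ is an isomorphism in codimension $1$. This is the form in which the hypothesis is used in \cite{ct05}; see Proposition 2.4 there. We fix such an $\mX$. The \emph{stacky points} of $X$ are the points with nontrivial stabilizer in $\mX$. If $X$ is LCI we may take $\mX=X$.
\end{Def}

\begin{Def}\label{mlddef}
Let $A_{X,\Delta}(G)$ be the log discrepancy of a prime divisor $G$ over $X$.
\begin{enumerate}
\item $\Nlc(X,\Delta)$ is the closure of the union of the centers of the divisors with $A_{X,\Delta}(G)<0$. The pair is \emph{log canonical along} a set if that set is disjoint from $\Nlc(X,\Delta)$.
\item For a closed subset $Z\subsetneq X$, the number $\mld(Z)=\mld(Z;X,\Delta)$ is the infimum of $A_{X,\Delta}(G)$ over the divisors whose center is contained in $Z$. We put $\mld(X)=0$.
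\item $\mld(R)$ is the infimum of $\mld(Z)$ over the closed subvarieties $Z\subset E(R)$.
\item $X$ is \emph{log terminal} at a closed point $x$ if for every nonzero $h\in\mO_{X,x}$ there is an $\epsilon>0$ such that $A_X(G)\geq\epsilon\ord_Gh$ for all $G$ with center $x$.
\end{enumerate}
\end{Def}
When a log resolution exists, (4) is the usual klt condition.

Until \S\ref{sec3folds}, $X$ has tame LCIQ singularities and $\Delta=\frac1\nu D$, where $\nu$ is a positive integer and $D$ is an effective Cartier divisor. We write $L=-(K_X+\Delta)$.

\section{Twisted curves and twisted jets}
\subsection{Twisted stable maps}
We use \cite[Theorem 1.4.1]{av02}. Twisted stable maps to $\mX$ with given genus, degree and number of markings form a proper stack, which is quasi-finite over the stack of stable maps to $X$. This also holds over a noetherian base. The source of a twisted stable map is stacky only at its markings and nodes.

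Let $\mC$ be a smooth twisted curve with coarse curve $C$. We write $\Mor(\mC,\mX)$ for the Deligne--Mumford stack of representable maps \cite{ol06}. Passing to graphs shows that $\Mor(\mC,\mX)\to\Mor(C,X)$ is quasi-finite. Since $\mX$ has a finite cover by a scheme, every curve in $X$ is the image of a map to $\mX$ from an ordinary smooth projective curve.

\begin{Def}
For $r\geq1$ invertible in $k$, let $\PP^1_r$ be the twisted curve with coarse curve $\PP^1$, stabilizer $\mu_r$ at $\infty$, and no other stacky point. A \emph{teardrop} is a nonconstant representable map $\PP^1_r\to\mX$.
\end{Def}

\'Etale locally on $X$ we have $\mX=[V/H]$. Here $V$ is a normal affine LCI variety, and $H$ is a finite group of order invertible in $k$ that acts freely in codimension $1$. Let $G$ be a divisor over $V$, lying over a divisor $G'$ over $X$ with ramification index $\rho$. By tameness, $A_{V,\Delta}(G)=\rho A_{X,\Delta}(G')$. Hence
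\begin{equation}\label{ram}
A_{V,\Delta}(G)\geq r\,A_{X,\Delta}(G')
\end{equation}
whenever a subgroup $\mu_r\subset H$ fixes $G$ pointwise and $A_{X,\Delta}(G')\geq0$.

\subsection{Twisted jets}
Let $\mu_r$, with $r$ invertible in $k$, act faithfully on a normal LCI variety $V$ of dimension $n$. Let it act on a variable $w$ by a primitive character, and put $z=w^r$. A \emph{twisted arc} is an equivariant map $\Spec k[[w]]\to V$. Let $J_m$ be the scheme of equivariant maps $\Spec k[w]/(w^{rm})\to V$.

We work near a fixed point. After shrinking, $V$ is an invariant open subscheme of $\{F_1=\dots=F_c=0\}\subset\Af^N$, where $N=n+c$ and both the coordinates $x_i$ and the $F_j$ are semi-invariant. There are integers $0\leq a_i,a_j'<r$ such that twisted arcs of $\Af^N$ have the form $x_i=w^{a_i}y_i(z)$ and
\[ F_j(w^{a_1}y_1,\dots,w^{a_N}y_N)=w^{a'_j}P_j(y,z) \]
for polynomials $P_j$. So $J_m$ is open in $\{y\in(k[z]/z^m)^N: P(y,z)\equiv0\bmod z^m\}$. Put
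\[ \alpha=\frac1r\Big(\sum_ia_i-\sum_ja_j'\Big). \]
This number depends only on the virtual representation given by the tangent complex of $V$ at the fixed point. In particular it does not depend on the embedding.

\begin{Lem}\label{jets}
Let $Z\subsetneq V$ be a closed set of fixed points. Assume that every point of $Z$ is the center of a twisted arc not contained in $V_{sing}$. Let $h_1,\dots,h_s$ be functions on $V$ and let $t_1,\dots,t_s\leq rm$ be integers. Let $J\subset J_m$ be the set of jets centered in $Z$ with $\ord_wh_i\geq t_i$ for all $i$, and assume $J\neq\emptyset$.

Then there are an integer $q\geq1$ and a divisor $G$ over $V$, centered in $Z$ and fixed pointwise by $\mu_r$, such that $q\ord_Gh_i\geq t_i$ for all $i$ and
\[ \frac qr\,A_V(G)\leq nm+\alpha-\dim J. \]
\end{Lem}
\begin{proof}
\textbf{Step 1: Bounding the order of the Jacobian.} Let $W$ be a component of $J$ of maximal dimension. It is invariant under rescaling $w$, so it contains the constant jet at a point of $Z$. Choose a twisted arc $\delta$ through that point which is not contained in $V_{sing}$. After substituting $w^{1+rm}$ for $w$, the jet of $\delta$ is constant, hence in $W$. The ideal of $c\times c$ minors of $\partial P/\partial y$ has finite order $e_0$ in $z$ along $\delta$.

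Fix $m'>m+2e_0$. The preimage of $W$ in $J_{m'}$ is cut out in $W\times\Af^{N(m'-m)}$ by $c(m'-m)$ equations. So a component $W'$ of it containing the jet of $\delta$ satisfies
\[ \dim W'\geq\dim J+n(m'-m). \]
The ideal of minors has some order $e\leq e_0$ along the generic jet of $W'$. Renumber the variables so that $y=(y',y'')$, with $y'=(y_1,\dots,y_n)$, and so that $\det(\partial P/\partial y'')$ has order $e$. Shrink $W'$ so that this holds on all of $W'$.

\textbf{Step 2: Projection.} Take a jet $(y',y'')$ in $W'$ and any lift of $y'$ to power series. By Hensel's lemma there is an exact solution $(y',y^*)$ of $P=0$ with $y^*\equiv y''\bmod z^{m'-e}$. For a fixed lift of $y'$, only finitely many exact solutions have nonzero minor. The difference $y''-y^*$ lies in the kernel of $\partial P/\partial y''$ modulo $z^{m'}$, and this kernel has dimension $e$. So the fibers of the projection $W'\to(k[z]/z^{m'})^n$ have dimension at most $e$. The closure of its image therefore has codimension
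\begin{equation}\label{kappa}
\kappa\leq nm-\dim J+e.
\end{equation}
Apply this lifting to the generic point of $W'$, taking new independent variables as the higher coefficients of $y'$. We get a twisted arc $\gamma$ of $V$ over an extension of $k$, whose truncation lies in $J$. Its component $y'$ is the generic point of a cylinder of codimension $\kappa$ in $k[[z]]^n$.

\textbf{Step 3: The divisor.} The generic point of an irreducible cylinder defines a divisorial valuation of $k(y',z)$; compare \cite{elm04,zh17}. Indeed, suppose that its center has codimension $j>0$ in the fiber $z=0$. Choose \'etale coordinates in which the center is given by the vanishing of the first $j$ of them, and divide those by $z$. On the resulting smooth model the arc is the generic point of a cylinder of codimension $\kappa-j$. After at most $\kappa$ such steps the center is a divisor.

Since $k(V)(w)$ is finite over $k(y',z)$, the order in $w$ along $\gamma$ is a divisorial valuation of $k(V)(w)$. Its restriction to $k(V)$ is nontrivial, because $Z\neq V$. So the restriction is divisorial, say $q\ord_G$. The center of $G$ lies in $Z$, and $q\ord_Gh_i\geq t_i$.

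Choose a normal equivariant model $V'$ of $V$ containing $G$. The lift of $\gamma$ to $V'$ is equivariant and is centered at the generic point of $G$. So $\mu_r$ fixes $G$ pointwise.

\textbf{Step 4: Change of variables.} Shrink $V'$ so that it has \'etale coordinates $v_1,\dots,v_n$, where $v_1$ is a semi-invariant equation of $G$ and $v_2,\dots,v_n$ are invariant. Put
\[ Y=\{v_1=w^qv_1'\}/\mu_r,\qquad \{v_1=w^qv_1'\}\subset V'\times\Af^1_w\times\mathbb{G}_m. \]
Along $z=0$, the scheme $Y$ is smooth over $k[z]$ with relative coordinates $v'=(v_1',v_2,\dots,v_n)$, and $\gamma$ gives a formal section of $Y$. The functions $y_i=x_i/w^{a_i}$ are invariant and have poles of order less than $r$ in $w$, so they are regular on $Y$.

Let $M$ be the minor of $\partial F/\partial x$ in the last $c$ variables. Then $M^{-1}dx_1\wedge\dots\wedge dx_n$ generates $\omega_V$. So along $\gamma$ we have
\[ \ord_w\det\frac{\partial y'}{\partial v'}=\ord_wM+qA_V(G)-\sum_{i\leq n}a_i,\qquad re=\ord_wM+\sum_{i>n}a_i-\sum_ja_j'. \]
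Thus $\det(\partial y'/\partial v')$ has order $e'=e+\frac qrA_V(G)-\alpha$ in $z$.

For $j\gg0$, consider the sections of $Y$ modulo $z^j$ along which this determinant has order $e'$. They form a set of dimension at most $nj$. Adding to such a section an element of the kernel of $\partial y'/\partial v'$ modulo $z^j$ does not change $y'$ modulo $z^j$, and this kernel has dimension $e'$. So the image of this set in $(k[z]/z^j)^n$ has codimension at least $e'$. The image contains the truncation of the generic point of our cylinder. Hence $\kappa\geq e'$, and \eqref{kappa} gives the assertion.
\end{proof}

In characteristic $0$, the next lemma is obtained in \cite{ns22} from rational connectedness. The following argument works in all characteristics.

\begin{Lem}\label{arcs}
Let $[V/H]$ be a chart of $\mX$, and let $x\in V$ be fixed by $\mu_r\subset H$. Assume that $r=1$, or that $X$ is log terminal at the image of $x$. Then some twisted arc centered at $x$ is not contained in $V_{sing}$.
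\end{Lem}
\begin{proof}
For $r=1$, use a curve through $x$ that meets the smooth locus.

In the other case, pull back to $V$ a nonzero local function on $X$ that vanishes on $X_{sing}$. We get a function $h$ that vanishes on $V_{sing}$, and $\mld(x;V,h^\epsilon)\geq0$ for some $\epsilon>0$. Lift $h$ to $\Af^N$ near $x$, and let $I=(F_1,\dots,F_c)$. Inversion of adjunction for normal LCI varieties (\cite{em04}, and \cite{ir17} in any characteristic) says that
\begin{equation}\label{ioa}
\mld(x;\Af^N,I^ch^\epsilon)=\mld(x;V,h^\epsilon)\geq0.
\end{equation}

Suppose that $h$ vanishes on every twisted arc of $V$ centered at $x$, and fix an integer $t$. By Greenberg's theorem \cite{gr66}, a solution of a polynomial system over $k[[z]]$ to sufficiently high order agrees with an exact solution to a prescribed order. So for $m\gg0$, every jet in $J_m$ centered at $x$ has $\ord_wh\geq t$. These jets form a nonempty set of dimension at least $nm-N$.

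Regard them as the twisted jets of $\Af^N$ centered at $x$ with $\ord_wF_j\geq rm$ and $\ord_wh\geq t$. Lemma \ref{jets}, applied to $\Af^N$, gives $q$ and $G$ with
\[ qA_{\Af^N}(G)\leq r(cm+2N),\qquad q\ord_GI\geq rm,\qquad q\ord_Gh\geq t. \]
By \eqref{ioa}, $\epsilon t\leq 2rN$. This fails for large $t$.
\end{proof}

\section{Bend-and-Break}
The constant $n+1$ in the next statement was found in \cite{jlr25}. We give a short proof of the form that we need.

\begin{Prop}\label{bb1}
Let $C$ be a smooth projective curve of genus $g$. Let $M\subset\Mor(C,X)$ be irreducible and locally closed, with $\dim M\geq g+j(n+1)$ for some $j\geq1$. Then $M$ contains a one-parameter family whose graphs have a stable limit with nonconstant rational trees attached at $j$ distinct points of $C$.
\end{Prop}
\begin{proof}
Embed $X\subset\PP^N$ so that the first $n+1$ coordinates have no common zero on $X$. Fixing the line bundle $\mathcal{L}=f^*\mO(1)$ lowers the dimension by at most $g$. We obtain an irreducible family of maps whose closure $Q$ in $\PP(H^0(C,\mathcal{L})^{N+1})$ has dimension at least $j(n+1)$.

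Choose distinct points $c_1,\dots,c_j\in C$. The vanishing of the first $n+1$ coordinates at these points is given by $j(n+1)$ linear equations, so it holds for some $s\in Q$. Since $s$ satisfies the equations of $X$, all its coordinates vanish at the $c_i$. Take a smooth curve germ $(T,0)\to(Q,s)$ whose generic point lies in our family. The points $(c_i,0)$ are isolated base points of $C\times T\dashrightarrow X$. Resolving them gives the rational trees.
\end{proof}

Teardrops may cover their images several times, so we also spell out the two-point form of bend-and-break. Degrees are taken with respect to an ample Cartier divisor $A$ on $X$.

\begin{Prop}\label{bb2}
Let $M\subset\Mor(\PP^1_r,\mX)$ be an irreducible family of teardrops that send $\infty$ to a given point $x\in X$. Let $F_M\subset X$ be the closure of the union of their images. If $\dim M\geq\dim F_M+2$, then some limit of members of $M$ contains
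\begin{enumerate}
\item a teardrop of smaller degree, and
\item a rational curve through $x$ of smaller degree.
\end{enumerate}
\end{Prop}
\begin{proof}
Choose a point $0\in\PP^1$ with $f(0)\neq x$ for general $f\in M$. For a suitable $y\neq x$, the members with $f(0)=y$ form a family of dimension at least $2$. Choose a curve in this family whose image in $\Mor(\PP^1,X)$ is not contained in a $\mathbb{G}_m$-orbit. After a finite base change it extends to a family of twisted stable maps, marked at $0$ and $\infty$, over a smooth complete curve $T$.

Suppose that all fibers are irreducible. The coarse family is then a ruled surface $\PP(\mO\oplus\tau)\to T$ with two disjoint sections that are contracted in $X$. The pull-back of $A$ has positive degree on the fibers and is trivial on both sections, so $\tau$ is torsion. After a further finite base change the surface is $\PP^1\times T$, and the pull-back of $A$ comes from $\PP^1$. The map to $X$ then factors through $\PP^1$, contrary to the choice of $T$.

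So some fiber is a reducible tree. Since $x\neq y$, no contracted component carries both markings. By stability, no end of the tree is contracted. In particular there are at least two nonconstant components, and each has smaller degree than the members of $M$. One of them passes through $x$. There is also an end that does not carry the marking $\infty$. It can be stacky only at its node, so it is a teardrop.
\end{proof}

\begin{Lem}\label{inR}
In Proposition \ref{bb2}, drop the assumption on $\dim M$ and assume that the members of $M$ have class in an extremal ray $R$. Then every curve in $F_M$ has class in $R$.
\end{Lem}
\begin{proof}
The components of all limits of members of $M$ have class in $R$. Any other curve in $F_M$ is dominated by a curve on a smooth surface that is fibered in such cycles, has general fiber $\PP^1$, and has a section contracted to $x$. On this surface every curve is numerically a linear combination of the section and of components of fibers.
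\end{proof}

\section{Deformations}
\begin{situation}\label{sit}
$\mC$ is a smooth proper twisted curve of genus $g$. It has a marked point $\infty$ with stabilizer $\mu_r$, $r\geq1$, and no other stacky point. The divisor $\infty$ has degree $1/r$, and $\mC^\circ=\mC\setminus\infty$ is an affine curve. The map $f:\mC\to\mX$ is representable.

At $\infty$, the map $f$ is given by an equivariant arc $\Spec k[[u]]\to V$ in a chart $[V/H]$, where $\mu_r\subset H$. Let $x\in V$ be its center. Twisted jets of $V$ and the number $\alpha$ are taken with respect to the variable $w=u^{-1}$.

Let $h$ be a local equation of $D$, and put $t=\max(0,-r\,D\cdot\mC)$. For a set $Z$ of fixed points, $J_m(Z)\subset J_m$ is the set of jets centered in $Z$ with $\ord_wh\geq t$. Finally, $\mathcal{T}^1=\mathcal{E}xt^1(\Omega_\mX,\mO_\mX)$.
\end{situation}

\begin{Prop}\label{key}
In Situation \ref{sit}, let $m\geq1$ and $l=rm$. Assume that $l\geq t$ and that $H^1(\mC,f^*\mathcal{T}^1((l-1)\infty))=0$. Then
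\[ \dim_{[f]}\Mor(\mC,\mX)\geq-K_X\cdot\mC-ng+nm+\alpha-\dim J_m(x). \]
\end{Prop}

Put $K=k((u))^{\mu_r}$. We use the following observation twice.

\begin{Lem}\label{linear}
Let $\mN$ be a vector bundle on $\mC$, and let $j\geq1$. Let $\rho$ be a linear retraction of $H^0(\mC^\circ,\mN)$ onto $H^0(\mC,\mN((j-1)\infty))$. Let $(B,\m)$ be an Artin local $k$-algebra, and let $\Phi$ be an automorphism of $\mN_K\otimes B$ that is the identity modulo $\m$. Suppose that $\sigma\in H^0(\mC^\circ,\mN)\otimes B$ satisfies $\rho\sigma=0$, and that $\Phi\sigma$ has a pole of order less than $j$ in $u$. Then $\sigma=0$.
\end{Lem}
\begin{proof}
Suppose that $\sigma\equiv0\bmod\m^i$. Modulo $\m^{i+1}$, the section $\sigma$ equals $\Phi\sigma$, so it has a pole of order less than $j$. Hence $\sigma\equiv\rho\sigma=0\bmod\m^{i+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\textbf{Step 1: A smooth ambient space.} Let $\mathcal{A}=\varprojlim f^*\mathcal{P}^j_\mX$, where the $\mathcal{P}^j_\mX$ are the sheaves of principal parts. This is the augmented $\mO_\mC$-algebra of functions on the formal neighborhood of the graph of $f$. Deformations of $f$ over an Artin local $k$-algebra $(B,\m)$ correspond to $\mO_\mC$-algebra maps $\mathcal{A}\to\mO_\mC\otimes B$ that lift the augmentation.

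Choose a vector bundle $T$ on $\mC$ with $H^1(\mC,T)=0$ and a surjection $T^\vee\to f^*\Omega_\mX$. Let $N=n+c$ be its rank.

Over the affine curve $\mC^\circ$, the surjection lifts to a surjection $\widehat{\operatorname{Sym}}\,T^\vee\to\mathcal{A}$. Since $\mX$ is LCI, its kernel has exactly $c$ minimal generators at each closed point. So the kernel, tensored with $\mO_{\mC^\circ}$, is a vector bundle $\mN^\vee$ of rank $c$. Lifting this bundle to the kernel gives a system of equations $F^\circ$ with values in $\mN$.

Over $k[[u]]$, start from a minimal equivariant embedding of the formal germ $(V,x)$. It gives a minimal set of generators of $f^*\Omega_\mX$. Our surjection is isomorphic to the sum of this minimal one and a zero map. Add coordinates, each with its own linear equation, to account for the zero map. We obtain an equivariant presentation
\[ (V,x)=\{F_1=\dots=F_c=0\}\subset(\Af^N,0) \]
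by power series, and a trivialization of $T$ over $k[[u]]$ in which the surjection is given by the $dx_i$.

Over $K$ we now have two surjections from $\widehat{\operatorname{Sym}}\,T_K^\vee$ onto the same algebra. They agree modulo the square of the augmentation ideal. So they differ by a formal automorphism $\theta$ of $T_K$ that is tangent to the identity. The two minimal systems of equations are related by an invertible matrix:
\[ F(f(u)+\theta(\,\cdot\,))=\Phi\,F^\circ. \]
Use the constant term of $\Phi$ to extend $\mN$ over $\mC$. Then $\Phi$ has constant term the identity. The conormal sequences of the two embeddings glue, and they give
\begin{equation}\label{degs}
\deg T-\deg\mN=-K_X\cdot\mC,\qquad\operatorname{coker}(T\to\mN)=f^*\mathcal{T}^1.
\end{equation}
In particular $H^1(\mC,\mN((l-1)\infty))=0$.

\textbf{Step 2: Deformations with a pole.} For $\gamma^\circ\in H^0(\mC^\circ,T)\otimes\m$, put
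\[ \gamma=f(u)+\theta(\gamma^\circ)\in B((u))^N. \]
Fix a linear retraction $\rho_0:H^0(\mC^\circ,T)\to H^0(\mC,T)$. Consider the map that sends $\gamma^\circ$ to the pair consisting of $\rho_0\gamma^\circ$ and the equivariant polar part of $\gamma$. Its linearization is bijective, because $H^1(\mC,T)=0$. By induction on the length of $B$, the map itself is bijective.

So the $\gamma^\circ$ for which $\gamma$ has a pole of order less than $l$ are parametrized by a power series ring $S=k[[s,\xi]]$. Here $s$ are coordinates on $H^0(\mC,T)$, and the universal $\gamma$ is
\[ \gamma=\gamma_+(u)+\sum_{j=1}^{l-1}\xi_ju^{-j},\qquad\gamma_+\in S[[u]]^N. \]
Each $\xi_j$ ranges over the appropriate eigenspace of $\Af^N$. We have $\dim S=\chi(T((l-1)\infty))$.

Give $s$ weight $0$ and $\xi_j$ weight $j$. Let $\fb_i\subset S$ be the ideal generated by the monomials of weight at least $i$. Let $\varphi$ be a power series on $(\Af^N,0)$, and let $\varphi_i\in S$ be the coefficient of $u^{-i}$ in $\varphi(\gamma)$. Taylor expansion around $\gamma_+$ shows the following for $i\geq1$.
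\begin{itemize}
\item[$(*)$] We have $\varphi_i\in\fb_i$. Modulo $(s)$, the weight $i$ part of $\varphi_i$ is the coefficient of $w^i$ in $\varphi(\sum_j\xi_jw^j)$.
\end{itemize}

\textbf{Step 3: Finitely many equations.} Put $\sigma=F^\circ(\gamma^\circ)$. Let $\rho$ be a linear retraction of $H^0(\mC^\circ,\mN)$ onto $H^0(\mC,\mN((l-1)\infty))$. Let $\fa\subset S$ be the ideal generated by the coordinates of $\rho\sigma$. By Krull's theorem,
\[ \dim S/\fa\geq\chi(T((l-1)\infty))-\chi(\mN((l-1)\infty)). \]
Suppose that a line bundle $\mathcal{L}$ on $\mC$ has invariant local sections with $u$-exponents congruent to $-a$ modulo $r$, where $0\leq a<r$. Pushing forward to the coarse curve gives
\[ \chi(\mathcal{L}((l-1)\infty))=\deg\mathcal{L}+\frac ar+m-g. \]
By additivity and \eqref{degs},
\begin{equation}\label{lower}
\dim S/\fa\geq-K_X\cdot\mC+\alpha+n(m-g).
\end{equation}

Let $B$ be an Artin quotient of $S/(\fa+\fb_l)$. By $(*)$, over $B$ the series $\Phi\sigma=F(\gamma)$ has a pole of order less than $l$. Lemma \ref{linear} gives $\sigma=0$ over $B$. Therefore
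\begin{equation}\label{Fzero}
\sigma=0\ \text{ and }\ F(\gamma)=0\quad\text{over }S/(\fa+\fb_l).
\end{equation}

Now suppose that $t>0$, and let $B$ be an Artin quotient of $S/(\fa+\fb_t)$. Since $t\leq l$, it follows from \eqref{Fzero} that $\gamma^\circ$ is a deformation of $f|_{\mC^\circ}$ over $B$. The pull-back of $\mO(D)$ under it is isomorphic to $f^*\mO(D)\otimes B$, because $\mC^\circ$ is affine. At $\infty$, the pull-back of the canonical section equals $h(\gamma)$, up to a unit that is $1$ modulo $\m$. By $(*)$, $h(\gamma)$ has a pole of order less than $t$. The bundle $f^*\mO(D)((t-1)\infty)$ has degree $-1/r$, so it has no sections. Lemma \ref{linear} gives
\begin{equation}\label{hzero}
h(\gamma)=0\quad\text{over }S/(\fa+\fb_t).
\end{equation}

\textbf{Step 4: The associated graded ring.} Let $\Lambda$ be the associated graded ring of $S/\fa$ for the filtration $\fb_\bullet$. It is a quotient of $k[[s]][\xi]$.

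Over $\Lambda_0=S/(\fa+\fb_1)$, the series $\gamma$ has no pole and the equations of $\mX$ hold, by \eqref{Fzero}. So $\gamma^\circ$ is a deformation of $f$, and it determines the coordinates $s$. Hence $\Lambda_0$ is a quotient of the complete local ring of $\Mor(\mC,\mX)$ at $[f]$.

Let $\bar\Lambda=\Lambda/(s)$, a quotient of $k[\xi]$. By $(*)$, \eqref{Fzero} and \eqref{hzero}, over $\bar\Lambda$ we have
\[ F\Big(\sum\xi_jw^j\Big)\equiv0\bmod w^l,\qquad h\Big(\sum\xi_jw^j\Big)\equiv0\bmod w^t. \]
So $\dim\bar\Lambda\leq\dim J_m(x)$.

Lift a system of parameters of $\Lambda_0$ to $k[[s]]$. Lift a homogeneous system of parameters of $\bar\Lambda$ to homogeneous elements of $k[\xi]$. The quotient of $S/\fa$ by all these elements has an associated graded ring of finite length, so it is Artinian. Thus
\[ \dim S/\fa\leq\dim_{[f]}\Mor(\mC,\mX)+\dim J_m(x). \]
Together with \eqref{lower}, this proves the proposition.
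\end{proof}

\begin{Thm}\label{def}
Let $\mC$ be as in Situation \ref{sit}. Call a closed set $Z\subset X$ \emph{good} if $(X,\Delta)$ is log canonical along $Z$ and, in case $r>1$, $X$ is log terminal at the points of $Z$.
\begin{enumerate}
\item Let $f:\mC\to\mX$ be representable, and let $\bar x\in X$ be the image of $\infty$. If $\{\bar x\}$ is good, then
\[ \dim_{[f]}\Mor(\mC,\mX)\geq L\cdot\mC+\mld(\bar x)-ng. \]
\item Let $M$ be an irreducible component of $\Mor(\mC,\mX)$, and let $Z\subset X$ be the closure of $\{f(\infty):f\in M\}$. If $Z$ is good, then
\[ \dim M\geq L\cdot\mC+\dim Z+\mld(Z)-ng. \]
\end{enumerate}
\end{Thm}
Theorem \ref{A} is the case $\mX=X$, $r=1$ of (1).
\begin{proof}
Let $Z_V\subsetneq V$ be a closed set of $\mu_r$-fixed points that maps into a good set $Z\neq X$. Assume that $rm\geq t$ and $J_m(Z_V)\neq\emptyset$. By Lemma \ref{arcs} we may apply Lemma \ref{jets}. It gives $q$ and $G$ with $q\ord_Gh\geq t$. Using \eqref{ram} we find
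\begin{equation}\label{codim}
\begin{aligned}
nm+\alpha-\dim J_m(Z_V)&\geq\frac qrA_V(G)=\frac qrA_{V,\Delta}(G)+\frac{q\ord_Gh}{r\nu}\\
&\geq\mld(Z)-\Delta\cdot\mC.
\end{aligned}
\end{equation}
For (1), take $Z_V=\{x\}$ and $m\gg0$, and apply Proposition \ref{key}. The set $J_m(x)$ contains the constant jet, because $f(\mC)\subset D$ when $t>0$.

For (2), suppose first that $Z=X$. Then a general $f\in M$ sends $\infty$ to a smooth point outside $\Delta$. There $\mld=n$, so (1) gives the claim.

Now let $Z\neq X$. Choose $f_0\in M$ lying on no other component, and take the chart $V$ at $f_0(\infty)$. On an irreducible \'etale neighborhood of $f_0$, evaluation at $\infty$ gives a morphism to the fixed locus of $\mu_r$ in $V$. Let $Z_V$ be the closure of its image, so that $\dim Z_V=\dim Z$. Choose $m$ so that the hypotheses of Proposition \ref{key} hold for $f_0$. They then hold for all nearby $f$. For a general such $f$, with center $x$, we have $\dim J_m(x)\leq\dim J_m(Z_V)-\dim Z$. Proposition \ref{key} and \eqref{codim} now give (2).
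\end{proof}

\section{Cone Theorem}
In characteristic $0$ we use two known results. By \cite[Theorem 1.1]{fu11}, the decomposition in Theorem \ref{B}(1) holds for every pair with effective $\Delta$, the set $\mR$ is countable, and each $R\in\mR$ has a contraction onto a projective variety. By \cite[Corollary 2.3]{fjlr26}, each such ray has $\ell(R)\leq d(R)+1$.

\begin{Thm}\label{cone}
With the notation of Theorem \ref{B}, the set $\mR$ is countable, every $R\in\mR$ is spanned by a rational curve of $L$-degree at most $n+1$, and
\[ \NE(X)=\NE(X)_{K_X+\Delta\geq0}+\NE(X)_{\Nlc}+\sum_{R\in\mR}R. \]
\end{Thm}
\begin{proof}
We may assume $p>0$. Let $f:C\to\mX$ be a map from an ordinary smooth curve of genus $g$, with $L\cdot C>0$ and with image not contained in $\Nlc(X,\Delta)$. Let $f_q$ be its composite with the Frobenius map of degree $q$. By Theorem \ref{def}(1),
\begin{equation}\label{frob}
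\dim_{[f_q]}\Mor\geq q\,L\cdot C-ng.
\end{equation}
Apply Proposition \ref{bb1} and let $q\to\infty$. For every ample $\RR$-divisor $A$ and every $\epsilon>0$, we get a rational curve $\Gamma$ with
\begin{equation}\label{ratio}
A\cdot\Gamma\leq(n+1)\frac{A\cdot C}{L\cdot C}+\epsilon.
\end{equation}

Suppose that $R\in\mR$ is exposed, that is, $R=\NE(X)\cap P^\perp$ for a nef $\RR$-divisor $P$. By Kleiman's criterion, $A_j=L+jP$ is ample for $j\geq j_0$. Approximate a generator of $R$ by effective cycles. The class $P$ is positive on the nonzero elements of the closed cone $\NE(X)_{\Nlc}$. So the parts of these cycles supported in $\Nlc(X,\Delta)$ tend to $0$. For each $j\geq j_0$ there are therefore curves $C$ as above with $A_j\cdot C/L\cdot C$ arbitrarily close to $1$.

By \eqref{ratio} there are rational curves $\Gamma_j$ with $A_j\cdot\Gamma_j\leq n+1+1/j$. Their $A_{j_0}$-degrees are bounded, so one numerical class $\Gamma$ occurs infinitely often. It satisfies $P\cdot\Gamma=0$ and $L\cdot\Gamma\leq n+1$.

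Rays spanned by curves of $L$-degree at most $n+1$ do not accumulate in the half-space $L>0$. By Straszewicz's theorem, every extremal ray is a limit of exposed rays. Hence every $R\in\mR$ is exposed. The decomposition follows, since $\NE(X)$ is spanned by its extremal rays.
\end{proof}

\subsection{The length of a ray}
Call a subset $E\subset X$ \emph{admissible} if $(X,\Delta)$ is log canonical along $E$ and $X$ is log terminal at the stacky points of $E$.

\begin{Thm}\label{fiber}
Let $\phi:X\to W$ be a morphism to a projective variety such that $L$ is $\phi$-ample. Let $E$ be the union of the curves contracted by $\phi$.
\begin{enumerate}
\item If $E$ is admissible, then every positive-dimensional connected component $F$ of a fiber contains a rational curve $C$ with
\[ 0<L\cdot C\leq\dim F+1-\mld(E). \]
\item Let $X$ be LCI. Let $x$ be a point on a rational curve contracted by $\phi$, and assume that $(X,\Delta)$ is log canonical at $x$. Then some contracted rational curve $C$ through $x$ satisfies
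\[ \dim_xE+\dim_x\phi^{-1}(\phi(x))\geq L\cdot C+\mld(x)-1. \]
\end{enumerate}
\end{Thm}

\begin{Thm}\label{length}
If $R\in\mR$ and $E(R)$ is admissible, then $\ell(R)\leq d(R)+1-\mld(R)$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{fiber}]
\textbf{Step 1: Teardrops of least degree.} Suppose that $F$ contains a teardrop. Choose one, $f:\PP^1_r\to\mX$, of least degree, and let $x=f(\infty)\in X$. Let $M$ be a component of $\Mor(\PP^1_r,\mX)$ through $f$, and let $Z$ be as in Theorem \ref{def}(2).

The members of $M$ are contracted by $\phi$, so $Z\subset E$. If $r>1$, then $Z$ consists of stacky points, by representability. Thus $Z$ is good. Let $M_x$ be a component through $f$, of maximal dimension, of the fiber of $M\to Z$ over $x$. By Theorem \ref{def}(2),
\[ \dim M_x\geq\dim M-\dim Z\geq L\cdot\PP^1_r+\mld(Z). \]
All members of $M_x$, and all their limits, lie in $F$. By minimality and Proposition \ref{bb2}(1), $\dim M_x\leq\dim F_{M_x}+1$. Hence
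\begin{equation}\label{tear}
L\cdot\PP^1_r\leq\dim F_{M_x}+1-\mld(Z).
\end{equation}
The right-hand side is at most $\dim F+1-\mld(E)$. So the image of $f$ is a curve as required in (1). It remains to find a teardrop in $F$.

\textbf{Step 2: Existence when $p>0$.} Take a nonconstant map from an ordinary smooth curve $C$ to $\mX$ with image in $F$. Compose it with a high power of Frobenius and fix the image in $X$ of one point. By \eqref{frob}, the resulting family has dimension at least $g+n+1$, and its members lie in $F$.

By Proposition \ref{bb1}, their graphs degenerate to a twisted stable map to $C\times\mX$ with a rational tree attached. There are no markings, so an end of this tree is nonconstant and can be stacky only at its node. It is a teardrop in $F$.

\textbf{Step 3: Existence when $p=0$.} Spread out $\mX$, $\Delta$, $\phi$, $E$, $F$ and a log resolution of $(X,\Delta)$ over a finitely generated subring of $k$. After inverting an element of this ring, the hypotheses of (1) hold on all geometric fibers. By Steps 1 and 2, the reduction of $F$ at each closed point contains a teardrop of $L$-degree at most $\dim F+1$.

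Since $L|_F$ is ample, the nonconstant one-pointed twisted stable maps of genus $0$ into $F$ with this degree bound form a proper stack over the base. Its image contains all closed points, so its generic fiber is nonempty. Take such a map over $k$. If its source is irreducible, it is a teardrop. Otherwise an end that does not carry the marking is a teardrop. This proves (1).

\textbf{Step 4: Proof of (2).} Take $\mX=X$. Choose a nonconstant map $f:\PP^1\to X$ contracted by $\phi$, with $f(\infty)=x$, of least degree. By Theorem \ref{def}(1), some component $M$ through $f$ has dimension at least $L\cdot\PP^1+\mld(x)$. With $Z$ and $M_x$ as in Step 1, Proposition \ref{bb2}(2) gives
\[ \dim M\leq\dim Z+\dim M_x\leq\dim Z+\dim F_{M_x}+1. \]
The varieties $Z\subset E$ and $F_{M_x}\subset\phi^{-1}(\phi(x))$ are irreducible and contain $x$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
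If $p=0$, apply Theorem \ref{fiber}(1) to the contraction of $R$.

If $p>0$, we argue without a contraction. By Theorem \ref{cone}, $R$ contains a curve. Since $R$ is extremal, every component of a degeneration of a curve in $R$ lies in $R$. So Step 2 above produces a teardrop with class in $R$. Choose one of least degree and repeat Step 1. Every point of $Z$ lies on a limit of members of $M$, so $Z\subset E(R)$. We obtain \eqref{tear}. Now $\mld(Z)\geq\mld(R)$, and $\dim F_{M_x}\leq d(R)$ by Lemma \ref{inR}.
\end{proof}

\begin{Rem}\label{drop}
Log terminality was used only to supply the arcs required in Lemma \ref{jets}. Suppose that no curve of $R$ (respectively, of $F$) lies in $X_{sing}$. Then the general member of $M$ meets the smooth locus. For $r>1$, substituting $u=w^{r-1}$ in its germ at $\infty$ gives a twisted arc not contained in $V_{sing}$. After shrinking $V$, such arcs exist at all points of $Z_V$. So in this case the condition on stacky points is not needed in Theorems \ref{fiber}(1) and \ref{length}. We do not know whether it is ever needed.
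\end{Rem}

\begin{Ex}\label{sharp}
Let $B$ be a smooth projective variety of positive dimension. Let $H$ be an ample divisor with $-K_B\sim_\QQ aH$, where $0\leq a<d+1$. The $\PP^1$-bundle $Y=\PP(\mO\oplus(H\boxtimes\mO(1)))$ over $B\times\PP^d$ has a section $G$ with conormal bundle $H\boxtimes\mO(1)$. Contract $G$ onto $\PP^d$ to obtain $X$, and onto a point to obtain $W$. Then $X\to W$ contracts an extremal ray $R$ with $E(R)=\PP^d$. Along $\PP^d$, the variety $X$ is locally the product of $\Af^d$ with the cone over $(B,H)$.

The pull-back of $K_X$ is $K_Y+(1-a)G$. It follows that
\[ d(R)=d,\qquad\mld(R)=a,\qquad\ell(R)=d+1-a. \]
So equality holds in \eqref{main}. If $B=\PP^{s-1}$ and $H=\mO(j)$, with $s\geq2$ and $j$ invertible in $k$, then $X$ has tame quotient singularities and $a=s/j$.

If $B$ is a nonlinear complete intersection and $H=\mO(1)$, then $X$ is LCI and is singular along $\PP^d$. The parametrized lines in $\PP^d$ form a component of $\Mor(\PP^1,X)$ of dimension $2d+1$. For $x\in\PP^d$ we have $\mld(x)=a+d<n$. So equality holds in Theorem \ref{A}, and \eqref{mori} fails.
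\end{Ex}

\begin{Rem}
In \eqref{main}, the minimal log discrepancy cannot be taken only at the generic point of $E(R)$. For Francia's threefold flip, $d(R)=1$ and $\ell(R)=1/2$. The flipping curve has $\mld=2$ at its generic point, and $\mld=3/2$ at its point of type $\frac12(1,1,1)$.
\end{Rem}

\subsection{Threefolds}\label{sec3folds}
We now drop the LCIQ hypothesis.

\begin{Thm}\label{three}
Let $p=0$, let $(X,\Delta)$ be a projective log canonical pair with $\Delta$ a $\QQ$-divisor, and let $R$ be a $(K_X+\Delta)$-negative extremal ray. If $n=3$ or $d(R)=1$, then $\ell(R)\leq d(R)+1-\mld(R)$.
\end{Thm}
\begin{proof}
Let $\phi:X\to W$ be the contraction of $R$. If $\phi$ is of fiber type, then $\mld(R)=0$ and \cite[Corollary 2.3]{fjlr26} applies. So let $\phi$ be birational.

\textbf{Case I: $n=3$ and $d(R)=2$.} Running the minimal model program over $X$ on a resolution gives a birational morphism $\mu:Y\to X$, with $Y$ terminal and $\QQ$-factorial and $K_Y$ nef over $X$. Write $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$. The negativity lemma gives $\Delta_Y\geq0$, and $(Y,\Delta_Y)$ is log canonical. Index one covers of terminal threefold singularities are hypersurface singularities \cite[\S5.3]{km98}. So the stack of index one covers makes $Y$ an LCIQ variety.

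Choose a $(K_Y+\Delta_Y)$-negative extremal ray $R'$ of $\NE(Y)$ that is contracted in $W$. Its curves map onto curves in $R$. Hence $\ell(R)\leq\ell(R')$ and $\mld(R')\geq\mld(R)$. Also $d(R')\leq2$, because $Y\to W$ is birational. Theorem \ref{length} for $R'$ gives the claim.

\textbf{Case II: $d(R)=1$, with $n$ arbitrary.} Following Shokurov \cite{sh02}, we pass to the other side of the contraction. Since $-(K_X+\Delta)$ is $\phi$-ample, the log canonical model $(X^+,\Delta^+)$ of $(X,\Delta)$ over $W$ exists \cite{bi12,hx13}. Let $\pi:\Gamma\to X$ and $\pi_+:\Gamma\to X^+$ be the projections from the normalized graph. The divisor
\[ \Theta=\pi^*(K_X+\Delta)-\pi_+^*(K_{X^+}+\Delta^+) \]
is effective, nonzero and $\pi_+$-exceptional, and it maps into $E(R)$. Moreover $-\Theta$ is $\pi_+$-ample. So the support of $\Theta$ is a union of fibers of $\pi_+$, and $\pi_+$ is an isomorphism away from it.

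The fibers of $\pi_+$ have dimension at most $1$. Therefore a component $P$ of $\pi_+(\Theta)$ has codimension $2$ in $X^+$. Every divisor $G'$ with center $P$ has
\[ A_{X^+,\Delta^+}(G')=A_{X,\Delta}(G')+\ord_{G'}\Theta>0. \]
So the two-dimensional singularity of $X^+$ at the generic point of $P$ is klt. Klt varieties have quotient singularities in codimension $2$ \cite[Proposition 9.3]{gkkp}. Thus, \'etale locally at a general point of $P$, there is a smooth finite cover $U\to X^+$ that is \'etale in codimension $1$.

Blow up the reduced preimage $P_U$ of $P$, which we may assume smooth and irreducible. Let $G$ be the exceptional divisor. It lies over a divisor $G'$ over $X$, centered in $E(R)$, with some ramification index $\rho\geq1$. Therefore
\begin{equation}\label{last}
\mld(R)\leq\rho A_{X,\Delta}(G')=A_{U,\Delta^+}(G)-\ord_G\Theta\leq2-\ord_G\Theta.
\end{equation}

Take a general smooth surface germ $(S,o)\subset U$ transversal to $P_U$ at a general point. Resolve $S\dashrightarrow\Gamma$ by blowing up $o$ and points above it. The pull-back $\Theta_S$ of $\Theta$ is exceptional, and its coefficient along the first exceptional curve is $\ord_G\Theta$. A general smooth curve germ through $o$ pulls back to $\tilde\sigma+\Sigma$. Here $\tilde\sigma$ is its strict transform, and $\Sigma$ is an effective integral sum of exceptional rational curves. Since $\Theta_S\cdot(\tilde\sigma+\Sigma)=0$ and $\Sigma$ is contracted in $X^+$,
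\[ 0<\ord_G\Theta=\Theta_S\cdot\tilde\sigma=-\Theta_S\cdot\Sigma=-(K_X+\Delta)\cdot\Sigma. \]
The image of $\Sigma$ in $X$ is thus a nonzero sum of rational curves in $R$. So $\ord_G\Theta\geq\ell(R)$, and \eqref{last} gives $\ell(R)\leq2-\mld(R)$.
\end{proof}

\end{document}
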